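\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Proof}{\par\noindent{\em Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\smallskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\def\Id{\mathbf{Id}}
\def\id{\mathbf{id}}
\def\e{\mathbf{e}}
\def\bb{\mathbf{b}}
\def\eps{\varepsilon}
\def\calL{\mathcal{L}}
\def\calE{\mathcal{E}}
\def\calP{\mathcal{P}}
\def\calQ{\mathcal{Q}}
\def\calT{\mathcal{T}}
\def\calV{\mathcal{V}}
\def\calK{\mathcal{K}}
\def\Hd{\mathcal{H}^{d-1}}
\def\dist{\operatorname{dist}}
\def\weakly{\rightharpoonup}

\begin{document}

\begin{center}
{\Large\bf Continuum limit and cleavage of brittle crystals in arbitrary dimension}

\bigskip
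Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Frame indifferent atomistic models with finite range interactions on a Bravais lattice in $\R^d$ are studied in the regime where elastic energy and crack energy are comparable. Without a priori assumptions on the deformations, we prove compactness up to piecewise rigid motions and $\Gamma$-convergence to an anisotropic Griffith functional of linearized elasticity. We then classify all minimizing sequences of a bar under uniaxial tension or compression, at every load including the critical one. The bar either deforms homogeneously, or it splits along a Lipschitz graph into unstrained pieces. For generic lattice orientations this graph is a crystallographic hyperplane.
\end{abstract}

\tableofcontents

\section{Introduction}

A brittle crystal responds elastically to small loads and then breaks, usually along a lattice plane. In the variational theory of Francfort and Marigo \cite{FM} this is described by a Griffith functional, the sum of an elastic bulk term and a surface term. It is a basic problem to derive this functional, and the geometry of its optimal cracks, from interactions between atoms. When the crack plane is prescribed, a cleavage law was obtained by Braides, Lew and Ortiz \cite{BLO}.

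Friedrich and Schmidt \cite{FS1} removed this restriction for a strip of the planar triangular lattice with nearest neighbor springs under tension. Their main result \cite[Theorem 2.3]{FS1} identifies the limits of configurations whose energy is minimal up to $O(\eps)$, where $\eps$ is the interatomic distance. It excludes the critical load and needs extra smoothness and decay of the potential. For the symmetric lattice orientation it also needs a bound on the bonds near the boundary. They pose the problem of identifying the limits and energies of configurations that are not almost minimal.

In \cite{FS2} the same authors computed the limiting minimal energy under tension for general cell energies in every dimension. They left open the characterization of minimizing sequences and the case of compression. In \cite{FS3} they proved $\Gamma$-convergence for the triangular lattice, assuming that the deformations stay $\sqrt\eps$-close to the identity away from the cracks. For continuum models with isotropic surface energy, Friedrich derived the linearized Griffith functional without such an assumption in the plane \cite{F1}, by means of the rigidity estimate in \cite{FS4}. He did so in every dimension for materials with a second gradient term \cite{F2}.

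This paper solves these problems for a class of atomistic models that contains those of \cite{FS1,FS2,FS3}. In every dimension we prove compactness and $\Gamma$-convergence under an energy bound alone, and we treat general Dirichlet data. For the cleavage problem we characterize all minimizing sequences, with none of the additional hypotheses of \cite{FS1} listed above.

The main difficulty is that an unbroken row of atoms might shorten by buckling. This costs no energy at first order and could hide a crack. We exclude it in three steps. First we prove a rigidity estimate on balls with few cracks by lifting straight segments from the deformed configuration. Lifting goes back to John \cite{John}, and averaging over segments that miss the crack is used in the linear theory by Chambolle, Conti and Francfort \cite{CCF}. Next we obtain a piecewise constant field of rotations, with a small polynomial loss and with artificial interfaces. Finally, an inequality of Hardy type shows that almost no unbroken row bends at these interfaces. We take the description of limits by a displacement and a partition from \cite{F1,F2}. The observation that a suboptimal rigidity estimate suffices for linearization is from \cite{F2}. For the linear theory we rely on \cite{CCS,CC,DM}.

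Our results give no rates. In particular, the sharper error bounds of \cite{FS1} for $O(\eps)$-minimizers are not extended here. As in \cite{FS1,FS2,FS3}, the model allows different fragments to interpenetrate.

Section \ref{sec:model} contains the model and the main results, and Section \ref{sec:rigidity} the rigidity estimates. The continuum limit is derived in Section \ref{sec:limit}. The cleavage problem is solved in Section \ref{sec:cleavage}.

\section{The model and main results}\label{sec:model}

\subsection*{The discrete model}

Let $d\ge2$ and let $\calL=\Z\bb_1+\dots+\Z\bb_d$ be a Bravais lattice with unit cell $U=\{\sum_i t_i\bb_i:0\le t_i<1\}$. Fix an $\calL$-periodic triangulation $\calT$ of $\R^d$ with vertex set $\calL$, and a bounded connected Lipschitz domain $\Omega$. A deformation is a map $y:\eps\calL\cap\Omega\to\R^d$. We extend it by $y(x)=x$ to $\eps\calL$ and write $\tilde y$ for its piecewise affine interpolation on $\eps\calT$. Rigid motions are orientation preserving isometries of $\R^d$.

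Let $\mathcal Z$ be a finite family of finite subsets of $\calL$, each containing $0$. Given potentials $W_Z:(\R^d)^Z\to[0,\infty]$, the rescaled energy is
\begin{equation}\label{eq:energy}
\calE_\eps(y)=\eps^{d-1}\sum_{Z\in\mathcal Z}\ \sum_{x\in\eps\calL,\ x+\eps Z\subset\Omega}W_Z\big((\eps^{-1}y(x+\eps z))_{z\in Z}\big).
\end{equation}
For $y:Z\to\R^d$ and $\Lambda>0$, call a pair $\{z,z'\}\subset Z$ \emph{broken} if $|y(z)-y(z')|>\Lambda$, and \emph{intact} if $|y(z)-y(z')-(z-z')|<1/\Lambda$. We make three assumptions.
\begin{itemize}
\item[(i)] $W_Z$ is invariant under rigid motions, vanishes at the identity, and is $C^2$ near it.
\item[(ii)] There are $c,\rho_0>0$ such that, for all $y:\calL\to\R^d$ and $\triangle\in\calT$, the terms $W_Z(y(x+\cdot))$ with $x+Z$ in the $\rho_0$-neighborhood of $\triangle$ add up to at least $c\min\{\dist^2(\nabla\tilde y|_\triangle,SO(d)),1\}$.
\item[(iii)] There are numbers $\beta_Z(z,z')\ge0$ with the following property. Let $\beta_Z^\Lambda(y)$ be their sum over the broken pairs. For every $\eta>0$ and all large $\Lambda$ we have $W_Z(y)\ge(1-\eta)\beta_Z^\Lambda(y)$ for all $y$, and $W_Z(y)\le\beta_Z^\Lambda(y)+\eta$ if every pair is broken or intact. The vectors $z-z'$ with $\beta_Z(z,z')>0$ span $\R^d$.
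\end{itemize}

The basic example consists of springs $Z=\{0,v\}$ with energy $W_v(|y(v)-y(0)|/|v|)$. Here $W_v\ge0$ is continuous, vanishes only at $1$, is $C^2$ near $1$ with $W_v''(1)>0$, and has a finite positive limit at infinity. On each simplex one adds a frame indifferent penalty $\chi(\nabla\tilde y)\ge0$. It is bounded away from zero near $O(d)\setminus SO(d)$ and vanishes near $SO(d)$ and near infinity. If all edges of $\calT$ are springs, then (ii) holds, since the edge lengths of a simplex determine $\nabla\tilde y^T\nabla\tilde y$. For nearest neighbors in the triangular lattice this is the energy $\calE^\chi_\eps$ of \cite{FS1}, which we call the \emph{triangular model}. The cell energies of \cite[Assumption 2.1]{FS2} form another example, with $Z$ the set of corners of $U$.

\subsection*{The continuum limit}

Let $\calQ_Z$ be the Hessian form of $W_Z$ at the identity. For $v\in\calL$ let $\beta_v$ be the sum of $\beta_Z(z,z')$ over all $Z$ and all unordered pairs with $z-z'=\pm v$. Let $\calV$ contain one vector from each pair $\pm v$ with $\beta_v>0$. Set
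$$\calQ(E)=\frac1{2|U|}\sum_{Z}\calQ_Z\big((Ez)_{z\in Z}\big),\qquad
\varphi(\nu)=\frac1{|U|}\sum_{v\in\calV}\beta_v|v\cdot\nu|.$$
By (i), $\calQ_Z$ is nonnegative and is unchanged when an infinitesimal rigid motion is added to its argument. Write $e(w)$ for the symmetrized gradient. Applying (ii) to $\id+sw$ and letting $s\to0$ gives
\begin{equation}\label{eq:linrig}
\big|e(\tilde w)|_\triangle\big|^2\le C\sum_{x+Z\text{ near }\triangle}\calQ_Z(w(x+\cdot))\qquad\text{for all }w:\calL\to\R^d .
\end{equation}
Hence $\calQ$ is positive definite on symmetric matrices. By (iii), $\varphi$ is a norm.

We use Dal Maso's space $GSBD^2(\Omega)$, see \cite{DM}, and Caccioppoli partitions, see \cite[Section 4.4]{AFP}. For $u\in GSBD^2(\Omega)$ and a Caccioppoli partition $\calP=(P_j)$ of $\Omega$ put $\Gamma=J_u\cup\bigcup_j(\partial^*P_j\cap\Omega)$ and
$$\calE(u,\calP)=\int_\Omega\calQ(e(u))\,dx+\int_\Gamma\varphi(\nu)\,d\Hd,\qquad\calE(u)=\calE(u,\{\Omega\}),$$
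where $\nu$ is the normal of $\Gamma$. Throughout, $\eps$ tends to $0$ along a sequence.

\begin{definition}\label{def:conv}
We write $y_\eps\to(u,\calP)$ if there are rigid motions $T_j^\eps$ such that
$$u_j^\eps:=\frac{(T_j^\eps)^{-1}\circ\tilde y_\eps-\id}{\sqrt\eps}\to u\quad\text{in measure on }P_j$$
for all $j$, and $\eps^{-1/2}\|T_i^\eps-T_j^\eps\|_{L^\infty(\Omega)}\to\infty$ for $i\ne j$.
\end{definition}

\begin{theorem}\label{th:gamma}
\begin{itemize}
\item[(a)] If $\sup_\eps\calE_\eps(y_\eps)<\infty$, a subsequence converges to some $(u,\calP)$.
\item[(b)] If $y_\eps\to(u,\calP)$, then $\liminf_{\eps}\calE_\eps(y_\eps)\ge\calE(u,\calP)$.
\item[(c)] For every $(u,\calP)$ there are $y_\eps\to(u,\calP)$ with $\calE_\eps(y_\eps)\to\calE(u,\calP)$.
\item[(d)] For every sequence as in (c) there are, along a subsequence, $w_\eps\to0$ in $W^{1,\infty}(\Omega;\R^d)$ such that $|\{x\in P_j:u^\eps_j\ne u+w_\eps\}|\to0$ for all $j$.
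\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:dirichlet}
Let $D\subset\Omega$ be open and nonempty, and let $u_D\in C^1(\R^d;\R^d)$. Impose $y(x)=x+\sqrt\eps u_D(x)$ on all atoms with $x+\eps U\subset D$. Then the infimum of $\calE_\eps$ under this constraint converges to
$$\min\{\calE(u):u\in GSBD^2(\Omega),\ u=u_D\text{ in }D\}.$$
Every minimizing sequence has a subsequence converging to some $(u,\calP)$, where $D\subset P_1$, $T_1^\eps=\id$, and $u$ is a minimizer.
\end{corollary}

\subsection*{Limiting minimal energy and cleavage laws}

Now let $\Omega=(0,l)\times\Omega'$ with a bounded connected Lipschitz domain $\Omega'\subset\R^{d-1}$, and write $x=(x_1,x')$. Let $b(\nu)$ be the largest width in direction $\nu$ of the sets $Z$ with $\beta_Z\not\equiv0$, and fix $b\ge b(\e_1)$. As in \cite{FS1}, only the first component is prescribed, and only in layers of atomic thickness:
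$$\mathcal A(a_\eps)=\{y:\ y_1(x)=(1+a_\eps)x_1\text{ if }x_1\le b\eps\text{ or }x_1\ge l-b\eps\}.$$
Define
$$\alpha_*=\min\{\calQ(E):E=E^T,\ E_{11}=1\},\qquad\beta_*=\min_{p\in\R^{d-1}}\varphi(1,-p),$$
and $a_{\rm crit}=\sqrt{\beta_*/(l\alpha_*)}$. Let $E_*$ be the unique minimizer in the first problem, and let $F^a$ be the matrix with symmetric part $aE_*$ and first row $a\e_1^T$. Let $\calK$ be the compact convex set of minimizers in the second problem. We assume that an optimal plane fits into the bar, that is, $\operatorname{osc}_{\Omega'}(p\cdot x')\le l$ for some $p\in\calK$.

\begin{theorem}\label{th:law}
If $a_\eps/\sqrt\eps\to a\in\R$, then
$$\lim_{\eps\to0}\ \inf_{\mathcal A(a_\eps)}\calE_\eps=|\Omega'|\min\{\alpha_*la^2,\beta_*\}.$$
\end{theorem}

For $a\ge0$, cell energies, and the boundary layers used there, this is the law of \cite{FS2}.

\subsection*{Limiting minimal configurations}

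\begin{theorem}\label{th:cleavage}
Let $a_\eps/\sqrt\eps\to a\in\R$, and let $y_\eps\in\mathcal A(a_\eps)$ satisfy $\calE_\eps(y_\eps)-\inf_{\mathcal A(a_\eps)}\calE_\eps\to0$. Along a subsequence one of the following holds.
\begin{itemize}
\item[(a)] $|a|\le a_{\rm crit}$, and there are rigid motions $T^\eps$ with $\e_1\cdot T^\eps(x)=x_1$, and $w^\eps\to0$ in $W^{1,\infty}$, such that
$$\big|\{x\in\Omega:\tilde y_\eps(x)\ne T^\eps\big(x+\sqrt\eps(F^ax+w^\eps(x))\big)\}\big|\to0 .$$
\item[(b)] $|a|\ge a_{\rm crit}$, and there is a Lipschitz function $g:\Omega'\to[0,l]$ with $\nabla g\in\calK$ a.e.\ and with the following property. For every component $V$ of $\Omega\setminus\{x_1=g(x')\}$ there are rigid motions $T_V^\eps$, and $w^\eps_V\to0$ in $W^{1,\infty}$, such that
$$\big|\{x\in V:\tilde y_\eps(x)\ne T_V^\eps\big(x+\sqrt\eps w_V^\eps(x)\big)\}\big|\to0 .$$
There is a sign $\sigma_V=\pm1$ such that $\e_1\cdot T_V^\eps(x)$ equals $\sigma_Vx_1$ if $V$ lies to the left of the graph, and $(1+a_\eps)l+\sigma_V(x_1-l)$ if it lies to the right.
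\end{itemize}
Conversely, (a) occurs whenever $|a|\le a_{\rm crit}$, and (b) occurs for every such $g$ whenever $|a|\ge a_{\rm crit}$. All signs $\sigma_V$ equal $1$ if $b\ge b_0$, where $b_0$ depends only on the model. In the triangular model they equal $1$ already for $b=1$, unless a bond direction is parallel to $\e_2$.
\end{theorem}

The vectors $(1,-p)/\beta_*$ with $p\in\calK$ form the face of the polytope $\{\varphi\le1\}$ on which $\nu_1$ is maximal. This face is a vertex unless $\e_1$ is orthogonal to one of the finitely many edges. Each vertex is orthogonal to $d-1$ independent vectors of $\calV$. So for generic orientations the crack in (b) is a crystallographic hyperplane.

For the triangular model, in the notation of \cite{FS1}, we have $\alpha_*=\alpha/\sqrt3$, $\beta_*=2\beta/\gamma$ and $F^a=\operatorname{diag}(a,-a/3)$. If the lattice angle $\phi$ is nonzero, $\calK$ consists of the slope of $\mathbf v_\gamma$. If $\phi=0$, then $\calK=[-1/\sqrt3,1/\sqrt3]$. Thus the limiting shapes found in \cite{FS1} are the only ones for arbitrary minimizing sequences, except that for $\phi=0$ the fragments cut off by a crack touching the ends may slide independently.

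Some condition is needed to fix the signs. If $\phi=\pi/6$ and $b=1$, the left layer is a single column of atoms, and the left fragment can be turned through the angle $\pi$ at no cost.

\section{Rigidity properties of discrete deformations}\label{sec:rigidity}

From now on $\delta=\sqrt\eps$, the energies are uniformly bounded, and $\eps$ is small. Constants may depend on the model, on $\Omega$ and on the energy bound. We put $D_\xi y(x)=(y(x+\eps\xi)-y(x))/\eps$ for $\xi\in\calL$, and define the matrix $\nabla_\eps y(x)$ by $\nabla_\eps y(x)\bb_i=D_{\bb_i}y(x)$. Matrices carry the Frobenius norm. Let
$$f=\min\{\dist(\nabla\tilde y,SO(d)),1\}.$$
Only $O(\eps^{1-d})$ simplices lie within distance $O(\eps)$ of $\partial\Omega$, so (ii) gives
\begin{equation}\label{eq:f}
\int_{\R^d}f^2\,dx\le C\eps .
\end{equation}

We use two elementary facts. The gradients on two simplices with a common facet agree on a hyperplane, and a rotation depends in a Lipschitz way on its restriction to a hyperplane. Hence for every ball $B$ of radius $O(\eps)$ there is $R\in SO(d)$ with
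\begin{equation}\label{eq:local}
\sup_B|\nabla\tilde y-R|\le C\sup_B\dist(\nabla\tilde y,SO(d)).
\end{equation}
Secondly, if $A$ is affine and $B$ is a ball of radius $\rho$, then
\begin{equation}\label{eq:affine}
|\{x\in B:|A(x)|\le\lambda\}|\ge c\rho^d\quad\Longrightarrow\quad\sup_B|A|+\rho|\nabla A|\le C(c)\lambda .
\end{equation}

\subsection*{Balls with few cracks}

Let $L_0=7+\max_{\triangle\in\calT}\operatorname{diam}\triangle$. For $B=B(x_0,\rho)$ put $B^*=B(x_0,L_0\rho)$ and $m_B=(\rho^{-d}\int_{B^*}f^2)^{1/2}$.

\begin{lemma}\label{lem:ball}
For every $\theta>0$ there are $\eta,C>0$ with the following property. If $\rho\ge\eps$ and $m_B^2\le\eta\eps/\rho$, there is an isometry $T_B$ of $\R^d$ with
$$|\{x\in B:|\tilde y(x)-T_B(x)|>C\rho\,m_B\}|\le\theta\rho^d .$$
\end{lemma}

\Proof Let $\kappa$ be small, $\eta=\kappa^3$, and $\lambda=\rho m_B/\kappa\le\rho$. In this proof $C$ does not depend on $\kappa$. Let $\Sigma$ be the union of the closed simplices with $f>\kappa$, and let $\Sigma'$ be its $\eps$-neighborhood. Then
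\begin{equation}\label{eq:sigma}
|\Sigma'\cap B(x_0,5\rho)|\le C\kappa^{-2}\int_{B^*}f^2\le C\kappa\eps\rho^{d-1}.
\end{equation}
By \eqref{eq:local}, near each point outside $\Sigma$ the map $\tilde y$ differs from a rotation by a $C\kappa$-Lipschitz map. So $\tilde y$ is a local homeomorphism on $\R^d\setminus\Sigma$, and it is locally bi-Lipschitz with constant $1+C\kappa\le2$.

1. For $x\in B\setminus\Sigma$ and $|\zeta|<2\rho$, let $t\mapsto\Phi_t^\zeta(x)$ be the maximal lift in $\R^d\setminus\Sigma$, starting at $x$, of the segment $\tilde y(x)+t\zeta$, $0\le t\le1$. Its speed is at most $4\rho$. If it does not exist up to $t=1$, it converges to a point of $\Sigma$. By uniqueness of lifts, $\Phi_t^\zeta$ is injective on its open domain. Locally it is the composition of $\tilde y$, a translation and a local inverse of $\tilde y$. Therefore
\begin{equation}\label{eq:push}
\int F(\Phi_t^\zeta(x))\,dx\le C\int_{B(x_0,5\rho)}F\,dx\qquad\text{for all }F\ge0 .
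\end{equation}
A lift that starts outside $\Sigma'$ and stops early spends time at least $\eps/(4\rho)$ in $\Sigma'$. By \eqref{eq:sigma} and \eqref{eq:push}, $\Phi_1^\zeta$ is therefore defined on $B$ outside a set of measure $C\kappa\rho^d$.

For a.e.\ $(x,t)$ the point $\Phi^\zeta_t(x)$ lies inside a simplex, and the speed there is at most $(1+Cf)|\zeta|$. So \eqref{eq:push} also gives
$$\int\big(|\Phi_1^\zeta(x)-x|-|\zeta|\big)_+dx\le C\rho\int_{B^*}f\le C\rho^{d+1}m_B .$$
Let $X(x)$ be the set of $\zeta\in B(0,2\rho)$ for which $\Phi_1^\zeta(x)$ exists and $|\Phi_1^\zeta(x)-x|\le|\zeta|+\lambda$. By Chebyshev's inequality,
$$\int_B|B(0,2\rho)\setminus X(x)|\,dx\le C\kappa\rho^{2d}.$$

2. Let $Y(x)$ be the set of $x'\in B(x,2(1+C\kappa)\rho)\setminus\Sigma$ with $|x'-x|\le|\tilde y(x')-\tilde y(x)|+\lambda$. Then $\tilde y(Y(x))\supset\tilde y(x)+X(x)$, so $|X(x)|\le(1+C\kappa)|Y(x)|$. As $B\subset B(x,2\rho)$, it follows that
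$$|B\setminus Y(x)|\le C\kappa\rho^d+|B(0,2\rho)\setminus X(x)|.$$
The argument of Step 1, applied to the straight paths $x+t\zeta$, gives the opposite inequality $|\tilde y(x')-\tilde y(x)|\le|x'-x|+\lambda$ with an exceptional set of the same size. Hence
\begin{equation}\label{eq:pairs}
\big||\tilde y(x')-\tilde y(x)|-|x'-x|\big|\le\lambda
\end{equation}
for all $(x,x')\in B\times B$ outside a set of measure $C\kappa\rho^{2d}$.

3. Rescale to $\rho=1$. Choose points $p_0,\dots,p_d$ at random in small fixed balls around the vertices of a nondegenerate simplex in $B$. For small $\kappa$ there is a choice such that \eqref{eq:pairs} holds for all pairs $(p_i,p_j)$, and for all pairs $(x,p_i)$ with $x$ outside a set of measure $C\kappa$. For such $x$, and for $x=p_j$, polarization gives
$$\big|(\tilde y(x)-\tilde y(p_0))\cdot(\tilde y(p_i)-\tilde y(p_0))-(x-p_0)\cdot(p_i-p_0)\big|\le C\lambda .$$
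Define $F$ by $F(p_i-p_0)=\tilde y(p_i)-\tilde y(p_0)$. Then $|F^TF-\Id|\le C\lambda$, so $|F-R|\le C\lambda$ for some $R\in O(d)$. Moreover $|F^T(\tilde y(x)-\tilde y(p_0))-(x-p_0)|\le C\lambda$. The claim follows with $T_B(x)=\tilde y(p_0)+R(x-p_0)$ and $C\kappa\le\theta$. \eop

\subsection*{A piecewise constant field of rotations}

\begin{lemma}\label{lem:rot}
There are a set $I\subset\eps\calL$ with $\#I\le C\eps^{1-d}$ and a map $\bar R:\eps\calL\to SO(d)$, equal to $\Id$ outside a fixed ball, such that $\bar R(x+\eps\bb_i)=\bar R(x)$ for all $x\notin I$ and all $i$. The function $G=|\nabla_\eps y-\bar R|\,\mathbf 1_{\eps\calL\setminus I}$ satisfies
$$G\le C,\qquad\eps^d\sum_xG(x)^2\le C\eps^{7/8}.$$
\end{lemma}

\Proof 1. Consider nested dyadic cubes, where generation $j\ge0$ has side $\ell_j=2^j\eps(1+\sum_i|\bb_i|)$. Let $J$ be the first index with $\ell_J\ge1$. To a cube $Q$ of generation $j$ attach the concentric ball $B_Q$ of radius $L_1\ell_j$. Here $L_1$ is so large that $B_Q$ contains every simplex meeting $Q$ or a touching cube of the same generation. Write $m_Q=m_{B_Q}$.

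Fix a small $\theta$. Call $Q$ \emph{good} if Lemma \ref{lem:ball} applies to $B_Q$, and then let $R_Q\in O(d)$ be the linear part of $T_{B_Q}$. If $Q,Q'$ are good, and they are either touching cubes of one generation or parent and child, \eqref{eq:affine} gives
\begin{equation}\label{eq:compare}
|R_Q-R_{Q'}|\le C(m_Q+m_{Q'}).
\end{equation}
If $Q$ is good and of generation $0$, then \eqref{eq:affine} on each simplex in $B_Q$ gives
\begin{equation}\label{eq:bottom}
|\nabla_\eps y(x)-R_Q|+\dist(R_Q,SO(d))\le Cm_Q\qquad\text{for }x\in Q\cap\eps\calL .
\end{equation}
By \eqref{eq:f}, $\sum_Q\ell_j^dm_Q^2\le C\eps$ in each generation. Let $M(x)$ be the sum of $m_Q$ over the cubes of generations $0,\dots,J$ that contain $x$. Then $\eps^d\sum_xM^2\le CJ^2\eps$.

2. Choose $J=j_0>j_1>\dots>j_{16}=0$ such that $r_k=\ell_{j_k}$ satisfies $r_{k-1}/r_k\le C\eps^{-1/16}$. Let $V_1$ be a fixed ball containing the $1$-neighborhood of $\Omega$. A bad cube of generation $j$ satisfies $\int_{B_Q^*}f^2\ge c\eps\ell_j^{d-1}$. By Vitali's covering lemma and \eqref{eq:f}, for $2\le k\le16$ the bad cubes of generations $j_k<j\le j_{k-1}$ are covered by a union $V_k$ of balls with radii
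$$r_k\le\rho_i\le Cr_{k-1},\qquad\sum_i\rho_i^{d-1}\le C .$$
In the same way, cover the bad cubes of generation $0$ by a union $V_{17}$ of $O(\eps^{1-d})$ balls with radii comparable to $\eps$.

The \emph{level} of an atom $x$ is the largest $k$ with $x\in V_k$, or $0$ if there is none. If $x$ has level $k\in\{1,\dots,16\}$, all cubes of generation at most $j_k$ containing $x$ are good.

3. For $1\le k\le16$ let $\mathcal G_k$ be the family of good cubes of generation $j_k$ that meet $V_k$. Their total volume is at most $Cr_{k-1}$. By the Cauchy--Schwarz inequality,
$$\sum_{Q\in\mathcal G_k}r_k^{d-1}m_Q\le C\tau_k,\qquad\tau_k:=\frac{\sqrt{\eps r_{k-1}}}{r_k}.$$
A randomly shifted cubic grid of mesh $\tau_k$ in $\R^{d\times d}$ separates $R_Q$ from $R_{Q'}$ with probability at most $C|R_Q-R_{Q'}|/\tau_k$. By \eqref{eq:compare}, some such grid separates at most $Cr_k^{1-d}$ touching pairs in $\mathcal G_k$.

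If $x\in Q\in\mathcal G_k$ has level $k$, let $\bar R(x)$ be a rotation nearest to the center of the grid cell containing $R_Q$. We make one choice for each grid cell. At levels $0$ and $17$ put $\bar R=\Id$. Let $I$ consist of the atoms of level $17$ and the atoms $x$ with $\bar R(x+\eps\bb_i)\ne\bar R(x)$ for some $i$. Such a bond crosses the boundary of one of the balls or joins a separated pair of cubes. Hence $\#I\le C\eps^{1-d}$.

At level $0$ we have $G=0$. At level $k\le16$, \eqref{eq:compare} and \eqref{eq:bottom} give $G\le C$ and $G\le C(M+\tau_k)$. Thus
$$\eps^d\sum_xG^2\le CJ^2\eps+C\sum_kr_{k-1}\tau_k^2\le C\eps^{7/8}.$$
\eop

For $h\in\calL$ fix a lattice path from $0$ to $h$ with at most $C|h|$ steps $\pm\bb_i$. Let $\pi(h)$ be the set of base points $p$ of its bonds $\{p,p+\bb_i\}$. If $x+\eps\pi(h)$ does not meet $I$, summation along the path gives
\begin{equation}\label{eq:tele}
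\bar R(x+\eps h)=\bar R(x),\qquad|D_hy(x)-\bar R(x)h|\le C\sum_{p\in\pi(h)}G(x+\eps p).
\end{equation}

\subsection*{Unbroken rows do not buckle}

Put $r=\eps^{1/4}$ and $t=\eps^{9/16}$, so that $t^2=r\eps^{7/8}$. For $x_0,x\in\eps\calL$ define
$$w(x_0,x)=y(x)-y(x_0)-\bar R(x_0)(x-x_0),\qquad H(x_0,x)=\frac{|\bar R(x)-\bar R(x_0)|}{t+|w(x_0,x)|}.$$
Call $x$ an \emph{anchor} if $|w(x_0,x)|\le t$ for at least half of the atoms $x_0\in B(x,r)$.

\begin{lemma}\label{lem:hardy}
At most $Cr\eps^{-d}$ atoms are not anchors. Moreover, for every $L\ge1$,
\begin{equation}\label{eq:hardy}
\eps^d\Big(\frac\eps r\Big)^d\sum_{|x-x_0|\le Lr}H(x_0,x)\le C_L .
\end{equation}
\end{lemma}

\Proof Let $h\in\calL$ with $\eps|h|\le r$. By \eqref{eq:tele} and Chebyshev's inequality,
$$\#\{x_0:|w(x_0,x_0+\eps h)|>t\}\le C|h|\,\#I+C\frac{r^2}{t^2}\sum_xG^2\le Cr\eps^{-d}.$$
Averaging over $h$ proves the first claim.

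For the second, fix $x_0$ and write $w=w(x_0,\cdot)$, $A=\bar R-\bar R(x_0)$, $\langle w\rangle=\sqrt{t^2+|w|^2}$ and $\psi(w)=w/\langle w\rangle$. Consider the vector field
$$X=A^T\psi(w)/|A|,$$
with $X=0$ where $A=0$. Then $|X|\le\mathbf 1_{A\ne0}$.

Let $x\notin I$ and $A(x)\ne0$. Then $A$ is the same at $x$ and at the points $x+\eps\bb_i$, and $|\nabla_\eps w-A|=G$. We have $D\psi=(\Id-\psi\otimes\psi)/\langle w\rangle$, $|D^2\psi|\le C\langle w\rangle^{-2}$ and $\eps\ll t$. Taylor's formula gives
$$\operatorname{tr}\nabla_\eps X\ge\frac{|A|^2-|A^T\psi|^2}{|A|\langle w\rangle}-C\frac Gt-C\frac\eps t\,\frac{|A|}{\langle w\rangle}.$$
Now $A^TA=2\Id-S-S^T$ for some $S\in SO(d)$. The nonzero eigenvalues of this matrix have even multiplicity, so $|A^T\psi|^2\le|A|^2/2$. Hence $\operatorname{tr}\nabla_\eps X\ge H/4-CG/t$.

If $x\notin I$ and $A(x)=0$, then $H$ and $\nabla_\eps X$ vanish at $x$. On $I$ both are bounded by $C/\eps$. Since $G/t\le1/r+rG^2/t^2$, we obtain at every atom
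$$H\le4\operatorname{tr}\nabla_\eps X+CY,\qquad Y:=\eps^{-1}\mathbf 1_I+r^{-1}\mathbf 1_{A\ne0}+rt^{-2}G^2 .$$
Multiply by a cut-off function between $B(x_0,Lr)$ and $B(x_0,2Lr)$ and sum by parts. This yields
$$\sum_{|x-x_0|\le Lr}H(x_0,x)\le C\sum_{|x-x_0|\le3Lr}Y(x).$$
Now sum over $x_0$ with the weight in \eqref{eq:hardy}. The first and third terms of $Y$ give bounded contributions by Lemma \ref{lem:rot}. So does the second, because for $\eps|h|\le3Lr$ there are at most $C|h|\#I\le C_Lr\eps^{-d}$ atoms $x_0$ with $\bar R(x_0+\eps h)\ne\bar R(x_0)$. \eop

For $\xi\in\calL\setminus\{0\}$, a \emph{$\xi$-line} is a set $x+\eps\Z\xi$ with $x\in\eps\calL$.

\begin{lemma}\label{lem:straight}
Let $(y_\eps)$ have bounded energy, and fix $\xi$ and $\Lambda$. All but $o(\eps^{1-d})$ of the $\xi$-lines have the following property. If $S\subset\Omega$ consists of at least $\eps^{-7/8}$ consecutive sites of the line and $|D_\xi y_\eps|\le\Lambda$ on $S$, then for some $\tau\in\R^d$
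$$\eps\sum_{x\in S}|D_\xi y_\eps(x)-\tau|^2\le\eps^{17/32}=o(\delta).$$
\end{lemma}

\Proof Let $I_\xi$ be the set of $x$ for which $x+\eps\pi(\xi)$ meets $I$. Put $G_\xi(x)=\mathbf 1_{I_\xi}(x)+\sum_{p\in\pi(\xi)}G(x+\eps p)$. By \eqref{eq:tele},
\begin{equation}\label{eq:onS}
|D_\xi y-\bar R\xi|\le CG_\xi\qquad\text{on }S .
\end{equation}
Fix $\theta>0$. By Lemmas \ref{lem:rot} and \ref{lem:hardy} and Chebyshev's inequality, there are $L$ and $L'$ such that all but $\theta\eps^{1-d}$ lines have these properties:
\begin{itemize}
\item they contain at most $L$ points of $I_\xi$, and $\eps\sum G_\xi^2\le L\eps^{7/8}$ along them;
\item they contain fewer than $n:=\lceil Lr/\eps\rceil$ sites that are not anchors;
\item $\eps\sum_x(\eps/r)^d\sum_{|x_0-x|\le(8L|\xi|+1)r}H(x_0,x)\le L'$, where $x$ runs over the line.
\end{itemize}
Consider such a line. Constants may now depend on $\theta$.

Let $W\subset S$ consist of between $n$ and $4n$ consecutive sites. It contains an anchor $\bar x$. Among the atoms $x_0\in B(\bar x,r)$ with $|w(x_0,\bar x)|\le t$, there is one with $\eps\sum_{x\in W}H(x_0,x)\le C$. Put $q(x)=t+|w(x_0,x)|$. In one step along $S$, $q$ changes by at most $C\eps\ll t$. So by \eqref{eq:onS},
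$$|\log q(x+\eps\xi)-\log q(x)|\le C\eps\big(G_\xi(x)/t+H(x_0,x)\big).$$
Also $\eps\sum_WG_\xi\le C(r\eps^{7/8})^{1/2}=Ct$. Hence $\log q$ has bounded oscillation on $W$, and $q\le Ct$ there. With $R_W=\bar R(x_0)$ we conclude that
\begin{equation}\label{eq:window}
\eps\sum_{x\in W}|\bar R(x)-R_W|=\eps\sum_{x\in W}H(x_0,x)q(x)\le Ct .
\end{equation}

Split $S$ into consecutive blocks of between $n$ and $2n$ sites, and let $W_i$ be the union of the $i$th and the $(i+1)$st block. The field $\bar R$ is constant on all but $2L$ of the sets $W_i$, and on those we take $R_{W_i}$ to be that constant. By \eqref{eq:window} on the common block, $|R_{W_i}-R_{W_{i+1}}|\le Ct/r$. This difference vanishes for all but $4L$ indices. Therefore
$$\eps\sum_S|\bar R-R_{W_1}|^2\le Ct+C(t/r)^2\le C\eps^{9/16}.$$
With \eqref{eq:onS} this proves the estimate for $\tau=R_{W_1}\xi$ and small $\eps$. Since $\theta$ was arbitrary, the lemma follows. \eop

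\section{The limiting energy}\label{sec:limit}

We use the following results on $GSBD^p$, $1<p<\infty$, in bounded Lipschitz domains.
\begin{itemize}
\item[(G1)] \cite[Theorem 1.1]{CC} Let $\|e(u_n)\|_{L^p}+\Hd(J_{u_n})$ be bounded. Along a subsequence there are a Caccioppoli partition $(P'_k)$, infinitesimal rigid motions $a_n^k$ and $u\in GSBD^p$ such that $u_n-a_n^k\to u$ a.e.\ on $P'_k$ and $e(u_n)\weakly e(u)$ in $L^p$.
\item[(G2)] \cite[Theorems 1.2 and 4.1]{CCS} Every $u\in GSBD^p$ coincides, outside a set of perimeter at most $C\Hd(J_u)$, with some $v\in W^{1,p}$ satisfying $\|e(v)\|_{L^p}\le C\|e(u)\|_{L^p}$. The constant is invariant under dilations.
\item[(G3)] \cite[Theorem 5.1]{CCS} Every $u\in GSBD^p$ coincides with a function in $GSBV^p$ outside a set of arbitrarily small perimeter and volume.
\item[(G4)] \cite{DM}, see also \cite[Section 2]{CC}. Functions in $GSBD$ have one-sided traces $\Hd$-a.e.\ on rectifiable sets and on the boundary. On a.e.\ line in direction $\xi$, the function $u\cdot\xi$ is in $SBV_{\rm loc}$, has derivative $\xi\cdot e(u)\xi$, jumps only on $J_u$, and has the corresponding traces.
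\end{itemize}
We regard lattice functions as constant on the cells $x+\eps U$. By \eqref{eq:f}, $y$ and $\tilde y$ differ by $O(\eps)$ outside a set of measure $O(\eps)$. So either may be used in statements about convergence in measure.

\subsection*{Compactness}

Call a simplex \emph{regular} if its $C_0\eps$-neighborhood lies in $\Omega$, contains no point of $I$, and has $f<1$. Here $C_0$ is a large constant. The vertices of regular simplices are called regular atoms. Only $O(\eps^{1-d})$ simplices meeting $\Omega$ are not regular. By \eqref{eq:tele}, $\bar R$ is constant near each regular simplex. Define
$$\hat u_\eps=(\bar R^T\tilde y_\eps-\id)/\delta\ \text{ on regular simplices},\qquad\hat u_\eps=0\ \text{ elsewhere}.$$
Then $\Hd(J_{\hat u_\eps})\le C$, $\delta|\nabla\hat u_\eps|\le C$ and $\|\delta\nabla\hat u_\eps\|_{L^2}^2\le C\eps^{7/8}$. Consequently,
\begin{equation}\label{eq:small}
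\int_\Omega\big(\delta|\nabla\hat u_\eps|^2\big)^{3/2}\le C\delta^{-3/2}\eps^{7/8}\to0 .
\end{equation}

\noindent{\em Proof of Theorem \ref{th:gamma}(a).} On regular simplices,
$$e(\hat u_\eps)=\frac{\nabla\tilde y_\eps^T\nabla\tilde y_\eps-\Id}{2\delta}-\frac\delta2\nabla\hat u_\eps^T\nabla\hat u_\eps .$$
The first term is bounded in $L^2$ by \eqref{eq:f}, and the second tends to $0$ in $L^{3/2}$. So (G1) with $p=3/2$ gives $(P'_k)$, $a_\eps^k$ and a limit $\hat u$, and $\hat u\in GSBD^2(\Omega)$.

Let $A_m^\eps$ be the union of the regular simplices on which $\bar R$ takes a given value $R_m^\eps$, ordered by decreasing volume. The sum of their perimeters is bounded. By \cite[Theorem 4.19]{AFP}, along a subsequence they converge in measure to a Caccioppoli partition $(A_m)$. We call the sets $E=A_m\cap P_k'$ of positive measure \emph{pieces}.

Fix a piece and write $a_\eps^k(x)=S_\eps x+c_\eps$. We claim that
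\begin{equation}\label{eq:S}
|S_\eps|\le C_E\,\eps^{-1/16}.
\end{equation}
By Egorov's theorem, $\hat u_\eps-a_\eps^k$ is uniformly bounded on some $E'\subset E$ of positive measure. The points $x$ for which the segment $[x,x+h\e_i]$ leaves the interior of the regular set have measure at most $C(h+\eps)$. So for a fixed small $h$ there is a set of measure at least $|E'|/4$ on which $x,x+h\e_i\in E'$ and $\hat u_\eps$ is absolutely continuous along this segment. Integration over this set gives $|S_\eps\e_i|\le C_E(1+\|\nabla\hat u_\eps\|_{L^1})$, which proves \eqref{eq:S}.

Put $T_E^\eps(x)=R_m^\eps(e^{\delta S_\eps}x+\delta c_\eps)$. On $A_m^\eps$,
$$\big((T_E^\eps)^{-1}\circ\tilde y_\eps-\id\big)/\delta=e^{-\delta S_\eps}\big(\hat u_\eps-a_\eps^k+O(\delta|S_\eps|^2)\big).$$
By \eqref{eq:S} this tends to $\hat u$ in measure on $E$.

After a diagonal argument, for any two pieces $E,E'$ the affine maps $((T_E^\eps)^{-1}\circ T_{E'}^\eps-\id)/\delta$ either diverge in norm or converge to an infinitesimal rigid motion. The second case defines an equivalence relation. Let $P_j$ be the unions of the classes, and let $T_j^\eps$ be the motion of a representative. Then $y_\eps\to(u,\calP)$, where $u-\hat u$ is an infinitesimal rigid motion on each piece. In particular $u\in GSBD^2(\Omega)$. \eop

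\subsection*{The lower bound}

Let $y_\eps\to(u,\calP)$ with bounded energy. Let $\mu_\eps$ be the measure that places each term of \eqref{eq:energy} at its base point $x$. Passing to a subsequence, we assume that $\mu_\eps$ converges weakly$^*$ to a measure $\mu$ on $\overline\Omega$.

\begin{lemma}\label{lem:bulk}
We have $\mu\ge\calQ(e(u))\,dx$. If the absolutely continuous part of $\mu$ equals $\calQ(e(u))\,dx$, the conclusion of Theorem \ref{th:gamma}(d) holds.
\end{lemma}

\Proof Carry out the preceding construction along a subsequence. If a piece $E$ meets $P_j$ in positive measure, then $\|T_j^\eps-T_E^\eps\|_{L^\infty(\Omega)}\le C\delta$ by \eqref{eq:affine}. So $E\subset P_j$, and $u-\hat u$ is an infinitesimal rigid motion on $E$. Thus $e(\hat u_\eps)\weakly e(u)$.

1. Let $\xi$ be one of the $\bb_i$ or a point of some $Z$. At regular atoms put $d_\xi=(\bar R^TD_\xi y_\eps-\xi)/\delta$, and put $d_\xi=0$ elsewhere. By periodicity of $\calT$, the affine interpolation of $d_\xi$ equals $\int_0^1\nabla\hat u_\eps(\cdot+s\eps\xi)\xi\,ds$ outside a set of measure $O(\eps)$. Both functions are $O(1/\delta)$, and every nodal basis function has integral $\eps^d|U|$. Hence
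\begin{equation}\label{eq:consistent}
d_\xi-\nabla\hat u_\eps\,\xi\to0\quad\text{in distributions}.
\end{equation}

At a regular atom let $R_x$ be a rotation nearest to $\nabla_\eps y_\eps(x)$, and put $\sigma_\xi=(R_x^TD_\xi y_\eps-\xi)/\delta$. Put $\sigma_\xi=0$ elsewhere. By \eqref{eq:f} and \eqref{eq:local}, $\sigma_\xi$ is bounded in $L^2$. Define $M$ by $M\bb_i=d_{\bb_i}$. Then $\bar R^TR_x=\Id+\delta\operatorname{skew}M+O(\delta^2|M|^2)$, so
\begin{equation}\label{eq:sigmaxi}
\sigma_\xi=d_\xi-(\operatorname{skew}M)\xi+O\big(\delta|M|^2+\delta|d_\xi|^2\big).
\end{equation}
The error tends to $0$ in $L^1$ by Lemma \ref{lem:rot}. With \eqref{eq:consistent} we obtain $\sigma_\xi\weakly e(u)\xi$ in $L^2$.

This remains true if we set all $\sigma_\xi$ to zero at the atoms where one of them exceeds $\eps^{-1/4}$, since these occupy a set of vanishing measure. At the remaining regular atoms, (i) shows that the term with $W_Z$ in \eqref{eq:energy} equals $\frac12\eps^d\big(\calQ_Z((\sigma_z)_z)+o(1)\sum_z|\sigma_z|^2\big)$. Weak lower semicontinuity proves the first claim.

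2. Now assume equality. There are compact sets $K\subset\Omega$ of almost full measure with $\mu(K)=\int_K\calQ(e(u))$. Since $\limsup\mu_\eps(K')\le\mu(K')$ for all compact neighborhoods $K'$ of $K$, Step 1 gives
$$\int_K\sum_Z\calQ_Z\big((\sigma_z-e(u)z)_z\big)\,dx\to0 .$$
By \eqref{eq:sigmaxi}, $\calQ_Z((d_z-e(u)z)_z)\to0$ in measure. For a point $p$, apply \eqref{eq:linrig} to $x\mapsto\hat u_\eps(x)-e(u)(p)x$ on the simplex containing $p$. Using the continuity of translations in $L^2$, we find $e(\hat u_\eps)\to e(u)$ in measure, and hence in $L^{5/4}$.

Fix finitely many pieces. For each of them, $E=A_m\cap P'_k\subset P_j$, put $w'_\eps=u_j^\eps-u$ on $E\cap A_m^\eps$, and put $w_\eps'=0$ elsewhere. By \eqref{eq:S}, the rotation of $T_j^\eps$ differs from $R_m^\eps$ by $O(\eps^{7/16})$. It follows that $e(u^\eps_j)-e(\hat u_\eps)\to0$ in $L^2(E\cap A_m^\eps)$. Thus $w'_\eps\to0$ in measure, $e(w'_\eps)\to0$ in $L^{5/4}$, and $\Hd(J_{w'_\eps})\le C$.

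We conclude with (G2), much as in \cite[Lemma 5.1]{FPS}. Fill most of $\Omega$ with cubes of side $h$. The cubes containing jump area greater than $h^{d-1/2}$ have total volume at most $Ch^{1/2}$. Along a subsequence they do not depend on $\eps$. On every other cube, (G2) gives Sobolev functions that agree with $w'_\eps$ outside a volume fraction $Ch^{1/2}$. They tend to $0$ in $W^{1,5/4}$, by Korn's inequality and \eqref{eq:affine}. Cut them off near the boundaries of the cubes and apply Lipschitz truncation \cite[Section 6.6.3]{EG}. This gives functions that tend to $0$ in $W^{1,\infty}$ and agree with $w'_\eps$ outside a set whose measure is small with $h$. A diagonal argument in $h$ and in the number of pieces finishes the proof. \eop

For the surface term we blow up in the manner of \cite{FoMu}. Let
$$\Theta(x_0)=\limsup_{\rho\to0}\frac{\mu(\overline{B(x_0,\rho)})}{\omega_{d-1}\rho^{d-1}},$$
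where $\omega_{d-1}$ is the volume of the unit ball of $\R^{d-1}$. The next lemma is formulated so that it also applies at the ends of the bar.

Fix $x_0$, a unit vector $\nu$, and $b\ge b(\nu)$. Assume that either $x_0\in\Omega$, or $\partial\Omega$ is flat near $x_0$ with outer normal $\nu$. We call $(x-x_0)\cdot\nu$ the height of $x$. Given $h>0$, a \emph{slab} is the set of atoms in $B(x_0,\rho)$ with height in $[s,s+b\eps)$. Here $0\le s\le h\rho$ in the interior case, and $s=-b\eps$ in the boundary case.

\begin{lemma}\label{lem:slab}
Suppose that, relative to the half-space of negative heights, $P_j$ has density $1$ at $x_0$ and $u$ has an approximate limit $u_0$ there. If $\Theta(x_0)<\varphi(\nu)$, there are $h,\gamma>0$ with the following property. For every $\lambda>0$, all sufficiently small $\rho$, and then all sufficiently small $\eps$, each slab contains at least $\gamma(\rho/\eps)^{d-1}$ atoms with $|u_j^\eps-u_0|<\lambda$.
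\end{lemma}

\Proof Write $u_\eps=u_j^\eps$. Let $\eta$ and $h$ be small, let $m$ be a large integer, and let $\Lambda$ be as in (iii). The constants $C_1,C_2,C_3$ do not depend on these choices or on $\lambda$. The symbol $o(1)$ refers to $\eps\to0$ followed by $\rho\to0$.

1. Choose rational numbers $c_v^i$ with $|c_v^i|\le\beta_v$, for $v\in\calV$ and $1\le i\le m$, such that the vectors $\zeta^i=\sum_vc_v^iv$ satisfy
$$\zeta^i\cdot\nu\ge(1-\eta)|U|\varphi(\nu)$$
and any $d$ of them are linearly independent. This is possible because $\calV$ spans $\R^d$. Let $N$ be a common denominator and put $\xi^i=N\zeta^i$.

To each $\xi^i$-line attach the path that joins consecutive sites by $N|c^i_v|$ steps $\eps\operatorname{sgn}(c_v^i)v$ for each $v\in\calV$, in a fixed order. For each $i$, every bond in direction $v$ lies on at most $N\beta_v$ of these paths. Every atom lies on at most $C_1N$ of them.

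Consider the $\xi^i$-lines that cross height $0$ within distance $(1-C_2h)\rho$ of $x_0$. For suitable $C_2$ they stay well inside $B(x_0,\rho)$ at heights between $-2h\rho$ and $2h\rho$. Their number is at least
\begin{equation}\label{eq:count}
N(\rho/\eps)^{d-1}\omega_{d-1}\big((1-\eta)(1-C_2h)^{d-1}\varphi(\nu)-o(1)\big).
\end{equation}
Follow each path from its first site above height $-h\rho$ until it first enters the slab, at an atom $\bar x$. It cannot jump over the slab, as $b\ge b(\nu)$. For the same reason, every set $x+\eps Z$ with $\beta_Z\not\equiv0$ that contains a traversed bond lies in $\Omega$. By (iii), the number of paths that traverse a bond longer than $\Lambda\eps$ is at most
\begin{equation}\label{eq:broken}
N(1-\eta)^{-1}\eps^{1-d}\mu_\eps(B(x_0,\rho)).
\end{equation}

2. Consider one of the other paths. Write $\xi=\xi^i$, and let $S$ be the set of sites $x$ of the line for which the path is traversed from $x$ to $x+\eps\xi$. Then $|D_\xi y_\eps|\le C$ on $S$. With $R$ the rotation of $T_j^\eps$, we have the identity
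\begin{equation}\label{eq:long}
\xi\cdot D_\xi u_\eps=\frac{|D_\xi y_\eps|^2-|\xi|^2}{2\delta}-\frac{|D_\xi y_\eps-R\xi|^2}{2\delta}.
\end{equation}
By \eqref{eq:local}, the first term on the right is bounded in modulus by $C\delta^{-1}\sup_{B(x,C\eps)}f$. As $\Theta(x_0)$ is finite, (ii) gives $\limsup_\eps\eps^{-1}\int_{B(x_0,2\rho)}f^2\le C\rho^{d-1}$. By the Cauchy--Schwarz inequality, these bounds sum over $B(x_0,\rho)$ to at most $C\rho^{d-1/2}\eps^{-d}$.

Fix $\lambda'>0$. After discarding $o(1)(\rho/\eps)^{d-1}$ lines, we may therefore assume the following:
\begin{itemize}
\item $\eps$ times the sum over $S$ of the modulus of the first term is at most $\lambda'$;
\item $S$ contains two sites at distance at least $h\rho/4$ with $|u_\eps-u_0|\le\lambda'$;
\item Lemma \ref{lem:straight} applies to $S$.
\end{itemize}
Between the two sites the average of $D_\xi y_\eps-R\xi$ is $O(\delta)$. So the vector $\tau$ of Lemma \ref{lem:straight} satisfies $|\tau-R\xi|^2=o(\delta)$. Hence $\eps$ times the sum over $S$ of the second term in \eqref{eq:long} tends to $0$. The boundedly many remaining steps to $\bar x$ change $u_\eps$ by $O(\delta)$. We conclude that
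\begin{equation}\label{eq:hit}
|\xi^i\cdot(u_\eps(\bar x)-u_0)|\le(2+|\xi^i|)\lambda' .
\end{equation}

3. Choose $\lambda'$ so small that, if $|u_\eps(\bar x)-u_0|\ge\lambda$, then \eqref{eq:hit} holds for at most $d-1$ indices $i$. The slab has $O((\rho/\eps)^{d-1})$ atoms. Let $n$ be the number of those with $|u_\eps-u_0|<\lambda$. Summed over $i$, the number of paths satisfying \eqref{eq:hit} is at most $C_1N\big(C(d-1)(\rho/\eps)^{d-1}+mn\big)$. Comparison with \eqref{eq:count} and \eqref{eq:broken} gives
$$(1-\eta)(1-C_2h)^{d-1}\varphi(\nu)\le\frac{\Theta(x_0)}{1-\eta}+\frac{C_3}m+C_3\,n\Big(\frac\eps\rho\Big)^{d-1}+o(1).$$
The claim follows on choosing $\eta$, $h$ and $1/m$ small, independently of $\lambda$. \eop

\noindent{\em Proof of Theorem \ref{th:gamma}(b) and (d).} We may assume that the energies are bounded and converge. By \cite[Theorem 4.17]{AFP} and (G4), $\Hd$-a.e.\ $x_0\in\Gamma$ is of one of two types. Either it is a jump point of $u$ and a density point of some $P_j$, or it lies in $\partial^*P_j\cap\partial^*P_i$ with $i\ne j$ and $u$ has a trace from $P_j$. In both cases the first hypothesis of Lemma \ref{lem:slab} holds, with $\nu$ normal to $\Gamma$.

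Suppose $\Theta(x_0)<\varphi(\nu)$. Stacking slabs, we see that $|u_j^\eps-u_0|<\lambda$ on a fraction of the upper half-ball that is independent of $\lambda$ and $\rho$. For the first type this is impossible when $\lambda<|[u](x_0)|/2$. For the second it is impossible because $|u_j^\eps|\to\infty$ in measure on $P_i$, by \eqref{eq:affine}.

So $\Theta\ge\varphi(\nu)$ a.e.\ on $\Gamma$. With \cite[Theorem 2.56]{AFP} and Lemma \ref{lem:bulk},
\begin{equation}\label{eq:lower}
\mu\ge\calQ(e(u))\,dx+\varphi(\nu)\,\Hd|_\Gamma .
\end{equation}
This proves (b). If $\calE_\eps(y_\eps)\to\calE(u,\calP)$, equality holds in \eqref{eq:lower}, and Lemma \ref{lem:bulk} gives (d). \eop

\subsection*{The upper bound}

\begin{lemma}\label{lem:upper}
Let $u\in GSBD^2(\Omega)$ with $u=u_D$ in $D$, where $D$ may be empty. There are $y_\eps$ satisfying the constraint of Corollary \ref{cor:dirichlet} such that $(\tilde y_\eps-\id)/\delta\to u$ in measure and $\limsup_\eps\calE_\eps(y_\eps)\le\calE(u)$.
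\end{lemma}

\Proof Replace $u$ by $u_D$ on the exceptional set in (G3), and truncate smoothly at a large height. By a diagonal argument we may thus assume that $u\in SBV^2\cap L^\infty$. By reflection we extend $u$ to a neighborhood of $\overline\Omega$ with $\Hd(J_u\cap\partial\Omega)=0$.

As in \cite{Ch}, we average over shifts of the lattice. For $s\in U$ set
$$y(x)=x+\delta\big(u_D(x)+(u-u_D)(x+\eps s)\big).$$
This map satisfies the constraint for a.e.\ $s$. Fix $\eta$ and a large $\Lambda$ as in (iii). Consider the pairs $\{x,x+\eps\xi\}$, where $\xi$ is a difference of points in some $Z$. Call a pair \emph{cut} if the segment $x+\eps s+[0,\eps]\xi$ meets $J_u$. By slicing, the mean over $s$ of the number of cut pairs is at most
$$\eps^{1-d}\Big(|U|^{-1}\int_{J_u\cap\Omega}|\xi\cdot\nu|\,d\Hd+o(1)\Big).$$
For an uncut pair, $D_\xi y(x)=\xi+\delta q_\xi(x+\eps s)$, where
$$q_\xi(x+\eps s)=D_\xi u_D(x)+\int_0^1\nabla(u-u_D)(x+\eps s+t\eps\xi)\xi\,dt .$$
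As a function of $x+\eps s$, $q_\xi$ converges to $\nabla u\,\xi$ in $L^2$.

Call a pair \emph{defective} if it is uncut and not intact, or cut and not broken. The mean number of defective pairs is $o(\eps^{1-d})$. For the first kind, it is at most $C\Lambda^2\eps^{1-d}\int_{\{|q_\xi|\ge1/(\Lambda\delta)\}}|q_\xi|^2$. For the second kind, note that on a.e.\ line in direction $\xi$ the function $u$ is continuous apart from finitely many jumps. On such a line all cut pairs are broken once $\eps$ is small, and dominated convergence applies.

Move every unconstrained atom of a defective pair far away from all other atoms. A pair of constrained atoms is always intact. So now every pair is broken or intact, and only $o(\eps^{1-d})$ atoms have been moved, in the mean.

Consider the sets $x+\eps Z$ that contain no cut pair, no defective pair and no moved atom. By Taylor's formula and the equiintegrability of $|q_\xi|^2$, their mean energy is at most $\int_\Omega\calQ(e(u))+o(1)$. There are $O(\eps^{1-d})$ other sets, in the mean. By (iii), their mean energy is at most $\int_{J_u}\varphi(\nu)\,d\Hd+C\eta+o(1)$. Also $(y-\id)/\delta\to u$ in measure, in the mean over $s$. It remains to select a suitable $s$ for each $\eps$ and to let $\eta\to0$ diagonally. \eop

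\noindent{\em Proof of Theorem \ref{th:gamma}(c).} The functions $u_n=u+n\sum_jj^{-1}\e_1\mathbf 1_{P_j}$ satisfy $\calE(u_n)\le\calE(u,\calP)$. Apply Lemma \ref{lem:upper} to $u_n$, and let $n=n_\eps\to\infty$ slowly. The resulting sequence converges to $(u,\calP)$ with $T_j^\eps=\id+\delta n_\eps j^{-1}\e_1$. Its energy converges by (b). \eop

\noindent{\em Proof of Corollary \ref{cor:dirichlet}.} Lemma \ref{lem:upper} gives the upper bound. A minimizing sequence has a subsequence converging to some $(u,\calP)$. If $|P_j\cap D|>0$, the constraint and \eqref{eq:affine} show that $T_j^\eps=\id+O(\delta)$. So there is only one such $j$, say $j=1$. Along a subsequence we may replace $T_1^\eps$ by $\id$, which changes $u$ on $P_1$ by an infinitesimal rigid motion. Then $u=u_D$ in $D$, and $\calE(u)\le\calE(u,\calP)\le\liminf\calE_\eps(y_\eps)$. \eop

\section{Limiting minimal energy configurations}\label{sec:cleavage}

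Let $\Omega$ be the bar, with faces $F_0=\{0\}\times\Omega'$ and $F_l=\{l\}\times\Omega'$. Let $y_\eps\in\mathcal A(a_\eps)$ have bounded energy. Along a subsequence, $y_\eps\to(u,\calP)$ and $\mu_\eps\to\mu$. Let $\Gamma_0$ be the set of points of $F_0\cup F_l$ with $\Theta\ge\varphi(\e_1)$, and put $\bar\Gamma=\Gamma\cup\Gamma_0$. As in \eqref{eq:lower},
\begin{equation}\label{eq:lowerbar}
\mu\ge\calQ(e(u))\,dx+\varphi(\nu)\,\Hd|_{\bar\Gamma}.
\end{equation}
We say that $P_j$ is \emph{attached} to a face $F$ if $\Hd(\partial^*P_j\cap F\setminus\Gamma_0)>0$.

\begin{lemma}\label{lem:faces}
After passing to a subsequence and changing each $T_j^\eps$ by $O(\delta)$, and $u$ accordingly, there are signs $\sigma_j$ such that the following holds.
\begin{itemize}
\item If $P_j$ is attached to $F_0$, then $\e_1\cdot T_j^\eps(x)=\sigma_jx_1$, and $u_1=0$ a.e.\ on $\partial^*P_j\cap F_0\setminus\Gamma_0$.
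\item If $P_j$ is attached to $F_l$, then $\e_1\cdot T_j^\eps(x)=l+\sigma_j(x_1-l)+(1-\sigma_j)a_\eps l$, and $u_1=al$ a.e.\ on $\partial^*P_j\cap F_l\setminus\Gamma_0$.
\item If $P_j$ is attached to both faces, then $\sigma_j=1$.
\end{itemize}
\end{lemma}

\Proof Let $P_j$ be attached to $F_0$. Lemma \ref{lem:slab} applies at a.e.\ $x_0\in\partial^*P_j\cap F_0\setminus\Gamma_0$. For each $\lambda>0$ and small $\eps$, it gives an atom $x^\eps$ of the boundary layer with $|x^\eps-x_0|<\lambda$ and $|u_j^\eps(x^\eps)-u(x_0)|<\lambda$. The boundary condition says that
\begin{equation}\label{eq:bc}
\e_1\cdot T_j^\eps\big(x^\eps+\delta u_j^\eps(x^\eps)\big)=O(\eps).
\end{equation}
Using $d$ affinely independent points $x_0$, we see that $\e_1\cdot T_j^\eps=O(\delta)$ on $F_0$. So the first row of its rotation is $\sigma_j\e_1^T+O(\delta)$, and a change of order $\delta$ gives the stated form. Applying \eqref{eq:bc} to the new motions and letting $\lambda\to0$, we get $u_1(x_0)=0$.

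The face $F_l$ is treated in the same way. If $P_j$ is attached to both faces, then $\sigma_jl=l+O(\delta)$. So $\sigma_j=1$, and the two normalizations agree. \eop

\noindent{\em Proof of Theorem \ref{th:law}.} Let $n(x')$ be the number of points of $\bar\Gamma$ on $[0,l]\times\{x'\}$. We have $\varphi(\nu)\ge\beta_*|\nu_1|$. By \eqref{eq:lowerbar} and the area formula,
\begin{equation}\label{eq:slices}
\mu(\overline\Omega)\ge\int_{\Omega'}\Big(\int_0^l\calQ(e(u))\,dx_1+\beta_*n(x')\Big)dx' .
\end{equation}
For a.e.\ $x'$ with $n(x')=0$, the segment lies in a single $P_j$ attached to both faces. By (G4) and Lemma \ref{lem:faces}, $\int_0^le_{11}(u)\,dx_1=al$ on this segment. By Jensen's inequality the inner integral in \eqref{eq:slices} is then at least $\alpha_*la^2$. This proves the lower bound.

The deformations $x+F^{a_\eps}x$ are admissible, and their energy tends to $|\Omega'|\alpha_*la^2$. Now let $a\ne0$, and let $g$ be as in Theorem \ref{th:cleavage}(b). By assumption an affine $g$ of this kind exists. Put $g_\eta=(1-2\eta)g+\eta l$. Translate by $a_\eps l\e_1$ those atoms $x$ for which $x+\eps s$ lies to the right of the graph of $g_\eta$, and leave the others fixed. Correcting the first component in the boundary layers costs $O(\eps)$. Since $|a_\eps|/\eps\to\infty$, all separated pairs are broken. Averaging over $s\in U$ as in Lemma \ref{lem:upper}, we find a shift with energy at most $\int_{\Omega'}\varphi(1,-\nabla g_\eta)\,dx'+o(1)$. This integral tends to $|\Omega'|\beta_*$ as $\eta\to0$. \eop

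\noindent{\em Proof of Theorem \ref{th:cleavage}.} The converse statement follows from the constructions just given. Now let $(y_\eps)$ be minimizing. Then equality holds in all the estimates of the preceding lower bound. In particular \eqref{eq:lowerbar} is an equality, so the conclusion of Theorem \ref{th:gamma}(d) holds by Lemma \ref{lem:bulk}. Moreover,
\begin{equation}\label{eq:optnormal}
\varphi(\nu)=\beta_*|\nu_1|,\quad\text{and hence}\quad\nu_1\ne0,\qquad\Hd\text{-a.e.\ on }\bar\Gamma .
\end{equation}
By Lemma \ref{lem:faces}, a.e.\ segment $(0,l)\times\{x'\}$ is of one of two types.
\begin{itemize}
\item[(E)] $n=0$, $e(u)=aE_*$ and $u_1=ax_1$. This requires $|a|\le a_{\rm crit}$.
\item[(C)] $n=1$ and $e(u)=0$. If $g(x')\in[0,l]$ is the position of the point of $\bar\Gamma$, then $u_1=0$ for $x_1<g(x')$ and $u_1=al$ for $x_1>g(x')$. This requires $|a|\ge a_{\rm crit}$.
\end{itemize}

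1. \emph{The two types do not coexist.} We may assume that $a\ne0$. Let $\Omega_E$ be the union of the segments of type (E). The function $u_1$ is bounded, and its approximate gradient is $a\e_1\mathbf 1_{\Omega_E}$. Set it to zero on the exceptional sets of (G3) and pass to the limit. This shows that $u_1\in BV(\Omega)$ with
\begin{equation}\label{eq:BV}
|Du_1|\le|a|\,dx+|a|l\,\Hd|_{J_u}.
\end{equation}
We have $u_1(al-u_1)=a^2x_1(l-x_1)\mathbf 1_{\Omega_E}$. So $\Omega_E$ has locally finite perimeter in $\Omega$, and its reduced boundary there lies in $\Gamma$ up to a null set. But $\Omega_E$ is a cylinder, so its normal satisfies $\nu_1=0$. By \eqref{eq:optnormal} this boundary is a null set. As $\Omega$ is connected, a.e.\ segment has the same type.

2. \emph{The elastic case.} If the type is (E), then $\Hd(\bar\Gamma)=0$ by \eqref{eq:optnormal} and the area formula. So $\calP$ is trivial, and $u$ is a Sobolev function by (G2). Thus $u-F^ax$ is an infinitesimal rigid motion with vanishing first component. It acts only on $x'$. We absorb it into $T_1^\eps$, and the resulting error of order $\delta$ into $w_\eps$. This gives (a).

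3. \emph{The cracked case.} If the type is (C), then by \eqref{eq:BV} the set $O=\{x\in\Omega:x_1<g(x')\}$ has finite perimeter, and $\partial^*O\cap\Omega\subset\Gamma$ up to a null set. Its outer normal satisfies $\nu_1>0$ there. For $\psi\in C_c^1(\Omega')$ and $i\ge2$, the Gauss--Green formula and the area formula give
$$\int_{\Omega'}g\,\partial_i\psi\,dx'=\int_{\partial^*O\cap\Omega}\psi\,\nu_i\,d\Hd=\int_{\{0<g<l\}}\psi\,\frac{\nu_i}{\nu_1}\,dx' .$$
By \eqref{eq:optnormal}, $g$ is Lipschitz, with $\nabla g\in\calK$ a.e.\ on $\{0<g<l\}$ and $\nabla g=0$ a.e.\ elsewhere. If the latter set has positive measure, so has $\Gamma_0$. Then \eqref{eq:optnormal} gives $\varphi(\e_1)=\beta_*$, that is, $0\in\calK$.

Again by \eqref{eq:optnormal}, $\bar\Gamma$ is the graph of $g$ up to a null set. So each component $V$ of its complement lies in a single $P_j$, and by (G2) $u$ is an infinitesimal rigid motion on $V$. Its first component is $0$ on the left and $al$ on the right. Absorbing it into $T_j^\eps$ as in Step 2 gives (b), with $\sigma_V=\sigma_j$.

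4. \emph{The signs.} Let $V$ lie to the left of the graph; the other case is symmetric. The measure $\mu$ is concentrated on the graph. So there is a ball $B$ centered on $F_0$ with $B\cap\Omega\subset V$ and with $\mu=0$ near $\overline B$. By (ii), the measure $\lambda_\eps=\eps^{-1}f^2dx$ on $B\cap\{x_1>C_0\eps\}$ has mass $\eta_\eps\to0$. By Vitali's covering lemma there are points $p_\eps\in F_0\cap\frac12B$ with
$$\lambda_\eps(B(p_\eps,s))\le C\eta_\eps s^{d-1}\qquad\text{for all }s>0 .$$
Apply Lemma \ref{lem:ball}, with small $\theta$, to the balls $B_k$ with radii $\rho_k=C_0\eps(1+\frac1{4L_0})^k$ and centers $p_\eps+2L_0\rho_k\e_1$. Here $k$ runs from $0$ until $\rho_k$ reaches a fixed small size. We have $m_{B_k}^2\le C\eta_\eps\eps/\rho_k$, so $\sum_km_{B_k}\to0$.

Consecutive balls overlap in a fixed fraction. By \eqref{eq:affine}, the linear parts of all $T_{B_k}$ therefore agree up to $o(1)$. In the largest ball they agree with $\nabla T_V^\eps$ up to $o(1)$. In the smallest they agree with $\nabla\tilde y_\eps$ on every simplex inside $B_0$, again up to $o(1)$. If $b\ge b_0:=(2L_0+1)C_0$, such a simplex lies in the boundary layer. There the first row of $\nabla\tilde y_\eps$ is $(1+a_\eps)\e_1^T$. Hence $\sigma_V=1$.

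In the triangular model (ii) holds triangle by triangle. So $\lambda_\eps$ may include all triangles in $B\cap\Omega$, and $f=o(1)$ on those within distance $O(\eps)$ of $p_\eps$. Suppose no bond direction is parallel to $\e_2$. Of the three numbers $|v\cdot\e_1|$, $v\in\calV$, the largest is the sum of the other two. So some bond vector $v$ satisfies $0<v\cdot\e_1\le1/2$. The layer with $b=1$ then contains a bond in direction $v$ within distance $O(\eps)$ of $p_\eps$. This bond is joined to $B_0$ by a bounded chain of triangles in $\Omega$ with common edges. Along this chain, as in \eqref{eq:local}, $\nabla\tilde y_\eps=\nabla T^\eps_V+o(1)$. Hence $(1+a_\eps)\,v\cdot\e_1=\sigma_V\,v\cdot\e_1+o(1)$, and again $\sigma_V=1$. \eop

\end{document}
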